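\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\codd}{c_{\mathrm{odd}}}
\newcommand{\cnod}{c_{\mathrm{nod}}}

\title[Least action nodal solutions of the Choquard equation]{Symmetry, uniqueness and nondegeneracy of least action nodal solutions of the Choquard equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider sign-changing solutions of least action of
\[
-\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\R^N .
\]
Ghimenti and Van Schaftingen asked whether they are odd with respect to a hyperplane. We prove that they are if $p\ge2$, $\alpha\le N-\delta$, $(N-2)p\le N+\alpha-\delta$ and $N\ge N_\delta$, where $\delta>0$ is arbitrary. As $N\to\infty$, this covers a proportion tending to one of the admissible pairs $(\alpha,p)$ with $p\ge2$. In the same range the solution is unique up to Euclidean motions and nondegenerate.

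The proof transfers the equation to the sphere. There, after a conformal normalization, it is a small perturbation of a local logarithmic equation in Gaussian space.
\end{abstract}
\maketitle

\section{Introduction}
We consider real solutions of the Choquard equation
\begin{equation}\label{eq}
-\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\R^N,\qquad u\in H^1(\R^N),
\end{equation}
where $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$ is the Riesz potential and
\begin{equation}\label{range}
0<\alpha<N,\qquad p\ge2,\qquad (N-2)p<N+\alpha .
\end{equation}
They are the critical points of the action
\[
\mathcal A(u)=\frac12\int_{\R^N}(|\nabla u|^2+u^2)-\frac1{2p}\int_{\R^N}(I_\alpha*|u|^p)|u|^p .
\]
The survey \cite{MV17} describes the origin of \eqref{eq} in Hartree theory and in the polaron model.

The lowest critical level is now understood. Lieb \cite{Lieb77} treated $(N,\alpha,p)=(3,2,2)$, and Moroz and Van Schaftingen \cite{MV13} constructed ground states in general. Fan, Li and Zhang \cite{FLZ} recently proved that the positive solution is unique up to translations and nondegenerate throughout \eqref{range}; see also Xia, Zhang and Zhang \cite{XZZ}. We address the same questions at the next level.

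Let $\cnod$ be the infimum of $\mathcal A$ over sign-changing solutions. Let $\codd$ be its infimum over the functions $v\ne0$ that are odd in $x_1$ and satisfy $\mathcal A'(v)v=0$. Ghimenti and Van Schaftingen \cite{GV} proved that $\codd$ is attained by a solution, so that $\cnod\le\codd$, and that $\cnod$ is attained for $p>2$. The case $p=2$ is due to Ghimenti, Moroz and Van Schaftingen \cite{GMV}. It was asked in \cite{GV} whether least action nodal solutions are odd, and in particular whether $\cnod=\codd$. The usual symmetrization arguments do not decide this, because the positive and negative parts of $u$ attract each other.

Ruiz and Van Schaftingen \cite{RV} obtained a positive answer for fixed $N$ and suitable fixed $p>2$ when $\alpha$ is close to $0$ or to $N$. In both limits the solution splits into two distant copies of the ground state of a local equation. For $N\ge2$ we know of no answer outside these two limits, and of none for the Hartree exponent $p=2$.

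\subsection*{Main results}
For $\delta>0$ we consider the range
\begin{equation}\label{drange}
0<\alpha\le N-\delta,\qquad p\ge2,\qquad (N-2)p\le N+\alpha-\delta .
\end{equation}
We write $x=(x_1,x')$.

\begin{theorem}[Odd symmetry]\label{T1}
For every $\delta>0$ there is $N_\delta$ with the following property. If $N\ge N_\delta$ and \eqref{drange} holds, then every least action nodal solution of \eqref{eq} is, after a Euclidean motion, odd in $x_1$ and radial in $x'$. In particular, $\cnod=\codd$.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T2}
For every $\delta>0$ there are $N_\delta$ and $\varepsilon_\delta>0$ such that, if $N\ge N_\delta$ and \eqref{drange} holds, then up to Euclidean motions \eqref{eq} has exactly one sign-changing solution with
$\mathcal A(u)\le(1+\varepsilon_\delta/N)\codd$.
\end{theorem}

\begin{theorem}[Nondegeneracy]\label{T3}
After increasing $N_\delta$, the linearization $L_u=\mathcal A''(u)$ at the solution in Theorem~\ref{T1} satisfies
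\[
\ker L_u=\operatorname{span}\{\partial_1u,\dots,\partial_Nu\}\oplus
\operatorname{span}\{x_j\partial_1u-x_1\partial_ju:2\le j\le N\}.
\]
\end{theorem}

In the variables $\gamma=N-\alpha$ and $\tau=(N-2)(p-2)$, the range \eqref{range} is, for $N\ge4$, the fixed triangle $\gamma>0$, $\tau\ge0$, $\gamma+\tau<4$. The range \eqref{drange} fills the fraction $(1-\delta/2)^2$ of its area. For $p=2$ the theorems apply to each kernel $|x|^{-\gamma}$, $0<\gamma<4$, in all large dimensions. The two lobes of the solution do not separate in this regime, and the limiting profile solves a nonlinear equation when $\tau>0$.

We do not settle the question of \cite{GV} completely. Low dimensions and two thin strips along the edges of the triangle remain open, and our $N_\delta$ is not explicit.

\subsection*{Proof strategy}
\emph{Reduction to a local equation.} On $\Sp^N$ the Riesz interaction is diagonal in spherical harmonics. A translation and a dilation remove the harmonics of degree one, as in Hersch's argument \cite{Hersch}. Using Lieb's sharp inequality for a whole range of exponents, we show that all higher degrees together are negligible.

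\emph{The profile.} What remains converges to
\[
-\Delta F+(s,z)\cdot\nabla F+\tfrac b4z^2F=\kappa F\log F^2+\lambda F,\qquad b>0,\quad 0\le\kappa<\tfrac12,
\]
in Gaussian space. Here $z$ comes from the radial variable of $\R^N$ and $s$ from the angular ones. The passage from large spheres to Gaussian space is familiar from sharp inequalities \cite{Beckner92,DEFFL}. Symmetrization and a logarithmic Sobolev inequality on the half-line show that the least nodal level is reached only by $g(s_1)h(z)$, with $g$ odd. Subcriticality, that is $b>0$, is what favours a flat nodal set over a spherical one.

\emph{Exact symmetry.} The lowest eigenfunctions of the limiting linearized operator are explicit. This lets us show that two solutions near the profile coincide, a scheme also used in \cite{RV} and \cite[Section 5.1]{FLZ}. Comparing a solution with its reflections gives Theorem~\ref{T1}.

Section~\ref{S2} contains the estimates on the sphere and Section~\ref{S3} the limit problem. Section~\ref{S4} identifies the profile, and Section~\ref{S5} proves the theorems.

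\subsection*{Notation}
We argue along a sequence of triples $(N,\alpha,p)$ satisfying \eqref{drange}, with $N\to\infty$, and pass to subsequences freely.
\begin{itemize}
\item The constants $C,c>0$ are independent of $N$. We set
\[
b=2-\frac{\gamma+\tau}2,\qquad d=2-b,\qquad a=p-b,\qquad\kappa=\frac\tau{4d}.
\]
Thus $\frac\gamma4+\frac b2+\frac\tau4=1$, $b\ge\frac\delta2$ and $0\le2\kappa\le1-\frac\delta4$. We assume that $\gamma$ and $\tau$ converge. In the objects of Section~\ref{S3}, $b$ and $\kappa$ denote the limits.
\item Unmarked integrals, $\|\cdot\|_r$, $\|\cdot\|=\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure on $\Sp^N$. A sequence of functions is \emph{moment bounded} if, for each finite $r$, it is eventually bounded in $L^r$.
\item For $\xi\in\Sp^N$ we put $t=\xi_{N+1}$, $z=\sqrt N\,t$, $s_i=\sqrt N\xi_i$, $s=s_1$ and $X=(1+t)^{-2}$. The functions $z$, $s$ and $X$ are moment bounded. A function is \emph{axial} if it depends only on $(s,z)$.
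\item We write $2^*=\frac{2N}{N-2}$, $A=-\frac1{N-2}\Delta_{\Sp^N}$, $E(\phi)=\langle\phi,A\phi\rangle$ and
\[
\|\phi\|_*^2=\|\phi\|^2+E(\phi)+\int z^2X\phi^2 .
\]
\end{itemize}

\section{Technical estimates}\label{S2}
\subsection{The equation on the sphere}
For $0<\beta<N$ let $K_\beta$ have the kernel $k_\beta^{-1}|\xi-\eta|^{-\beta}$, with $k_\beta$ chosen so that $K_\beta1=1$. For $\beta\le4$ we have $k_\beta=2^{-\beta/2}(1+o(1))$. On harmonics of degree $j$, $K_\beta$ is multiplication by
\[
\mu_j(\beta)=\prod_{i=0}^{j-1}\frac{\beta/2+i}{N-\beta/2+i}.
\]
The sharp Hardy--Littlewood--Sobolev inequality and its dual \cite{Lieb83,Beckner93} read
\begin{equation}\label{HLS}
\langle\sigma,K_\beta\sigma\rangle\le\|\sigma\|_{2N/(2N-\beta)}^2,\qquad
\|\Phi\|_{2N/\beta}^2\le\langle\Phi,K_\beta^{-1}\Phi\rangle .
\end{equation}
The case $\beta=N-2$ is Sobolev's inequality, and Jensen's inequality then gives its logarithmic form:
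\begin{equation}\label{Sob}
\|\phi\|_{2^*}^2\le T(\phi):=\|\phi\|^2+\frac4NE(\phi),\qquad
\Ent(\phi^2):=\int\phi^2\log\frac{\phi^2}{\|\phi\|^2}\le2E(\phi).
\end{equation}

We use the stereographic projection $\xi=(2x,1-|x|^2)/(1+|x|^2)$ and write $u(x)=(1+t)^{(N-2)/2}f(\xi)$. Put
\[
\sigma=X^{b/2}|f|^p,\quad\bar\sigma=\int\sigma,\quad T=T(f),\quad M=\int Xf^2,\quad D=\langle\sigma,K_\gamma\sigma\rangle .
\]
Up to factors depending only on $N$ and $\alpha$, the numbers $T,M,D$ are $\int_{\R^N}|\nabla u|^2$, $\int_{\R^N}u^2$ and $\int_{\R^N}(I_\alpha*|u|^p)|u|^p$. The quotient
\[
\mathcal R=\frac{D}{T^aM^b}
\]
is unchanged by Euclidean motions, dilations and multiplication of $u$ by constants.

Every solution of \eqref{eq} belongs to $W^{2,r}(\R^N)$ for $1<r<\infty$ and satisfies the Pohozaev identity \cite[Propositions 4.1 and 3.1]{MV13}. Since $(I_\alpha*|u|^p)|u|^{p-2}$ vanishes at infinity, $u$ decays exponentially, so $f$ is bounded. The Nehari and Pohozaev identities say that the three Euclidean integrals above are in the ratio $a:b:p$. Hence $u$ is a critical point of $\mathcal R$:
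\begin{equation}\label{EL}
\frac aT\Bigl(1+\frac4NA\Bigr)f+\frac bMXf=\frac pD(K_\gamma\sigma)X^{b/2}|f|^{p-2}f .
\end{equation}
Any function whose integrals are in this ratio has action $C_{N,\alpha,p}\mathcal R^{-1/(p-1)}$, and any $v\neq0$ can be rescaled to have this ratio. Therefore
\begin{equation}\label{action}
\mathcal A(u)=C_{N,\alpha,p}\mathcal R(u)^{-1/(p-1)},\qquad
\codd\le C_{N,\alpha,p}\mathcal R(v)^{-1/(p-1)}\quad\text{for odd }v\ne0 .
\end{equation}

The function
\[
\mathcal G(x_0,\varrho)=\int_{\R^N}\Bigl(\frac{2\varrho}{\varrho^2+|x-x_0|^2}\Bigr)^{\gamma/2}|u|^p\,dx
\]
tends to zero as $\varrho\to0$, as $\varrho\to\infty$ and as $|x_0|\to\infty$. We translate, dilate and multiply $u$ by a positive constant so that $\mathcal G$ is maximal at $(0,1)$ and $\|f\|=1$. We call the resulting $f$ a \emph{normalized profile} of $u$; it still solves \eqref{EL}. In the coordinates $\zeta=\bigl(\frac{x_0}\varrho,\frac{1-\varrho^2-|x_0|^2}{2\varrho}\bigr)$,
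\begin{equation}\label{G}
\mathcal G=|\Sp^N|\int\bigl(\sqrt{1+|\zeta|^2}-\zeta\cdot\xi\bigr)^{-\gamma/2}\sigma .
\end{equation}
Thus a normalized profile satisfies
\begin{equation}\label{gauge}
\|f\|=1,\qquad\int\xi\,\sigma=0 .
\end{equation}
Consequently $K_\gamma\sigma=\bar\sigma+\Phi$, where $\Phi$ contains only degrees $j\ge2$, and
\[
D=\bar\sigma^2+[\Phi]^2,\qquad[\Phi]^2:=\langle\Phi,K_\gamma^{-1}\Phi\rangle .
\]

\subsection{Bounds on quadratic forms}
Let $Y\ge0$, $r>0$ and $B=\int(1+rY)^{N/2}$. By H\"older's inequality and \eqref{Sob}, $\int(1+rY)\phi^2\le B^{2/N}T(\phi)$. Since $B^{2/N}\le1+\frac2N(B-1)$,
\begin{equation}\label{F}
N\int Y\phi^2\le\frac4rE(\phi)+\frac2r(B-1)T(\phi).
\end{equation}
Taking $Y=\xi_i^2$ and $r=\frac12$ gives the first of the bounds
\begin{equation}\label{mom}
\int(s^2+z^2)\phi^2\le C\bigl(\|\phi\|^2+E(\phi)\bigr),\qquad
\int|X-1|\phi^2\le CN^{-1/2}\|\phi\|_*^2 .
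\end{equation}
The second follows from $|X-1|\le3|t|X$ and $X\le4+4t^2X$.

\begin{lemma}\label{Lsmall}
Let $\Theta\ge1$ be moment bounded and $0\le Y\le CNX^{b/2}(\Theta^{C/N}-1)$. For each $\varepsilon>0$ and large $N$,
\[
\int Y\phi^2\le\varepsilon\|\phi\|_*^2+C_\varepsilon\|\phi\|^2 .
\]
If also $Y\to0$ in measure, then $\int Y\phi^2\le o(1)\|\phi\|_*^2$.
\end{lemma}
\begin{proof}
On $\{X>4\}$ we have $NX\le4z^2X$. Young's inequality on this set gives
\[
Y':=(Y-\varepsilon z^2X)_+\le C_\varepsilon N(\Theta^{C_\varepsilon/N}-1).
\]
By Bernoulli's inequality, $(1+rY'/N)^{N/2}\le\Theta^{C_{\varepsilon,r}}$. The integral of the left side is therefore bounded, and it tends to one if $Y\to0$ in measure. Apply \eqref{F} to $Y'/N$ with $r$ large.
\end{proof}

The next lemma shows that the nonlocal term is of lower order.

\begin{lemma}\label{Lnonloc}
Let $\Phi$ contain only degrees $j\ge2$, and let $\int|w|^{2^*}\le C$. Then
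\[
\|\Phi\|_r\le\frac{Cr}N[\Phi]\quad\Bigl(1\le r\le\frac{2N}\gamma\Bigr),\qquad
\int|\Phi|X^{b/2}|w|^{p-2}|\phi\psi|\le\frac CN[\Phi]\,\|\phi\|_*\|\psi\|_* .
\]
\end{lemma}
\begin{proof}
Assume $[\Phi]=1$. For $r>2$ put $\beta=2N/r\ge\gamma$. The ratio $\mu_j(\gamma)/\mu_j(\beta)$ is nonincreasing in $j$. Also $\mu_2(\gamma)\le CN^{-2}$ and $\mu_2(\beta)\ge r^{-2}$. The first estimate now follows from \eqref{HLS}, and for $r\le2$ from the case $r=3$.

For the second we may take $\psi=\phi$. Let $Z=|w|^{4/(N-2)}$, so that $|w|^{p-2}=Z^{\tau/4}$. Use Young's inequality where $\max\{X,Z\}>4$ to obtain
\[
|\Phi|X^{b/2}Z^{\tau/4}\le4Y+4(X-2)_++4(Z-1)_+,\qquad Y=|\Phi|+|\Phi|^{4/\gamma}.
\]
We have $(X-2)_+\le Cz^2X/N$, and \eqref{F} with $r=1$ handles $(Z-1)_+$. By the first estimate, $\|Y\|_j\le Cj/N$ for $1\le j\le n:=N/2$. Taylor's formula gives $(1+y)^n\le\sum_{j\le n}(ny)^j/j!+y^n$ for $y\ge0$. Hence, for a small fixed $r$,
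\[
\int(1+rY)^n\le1+\sum_{j\ge1}(Cr)^j+(Cr)^n\le C,
\]
and \eqref{F} handles $Y$.
\end{proof}

\subsection{A priori bounds}
We use the following form of Young's inequality, valid for $y\ge0$ and $0<\theta<1$:
\begin{equation}\label{Young}
y^\theta\le1+\theta(y-1)-\min\{\theta,1-\theta\}(\sqrt y-1)^2 .
\end{equation}
From now on $\theta=2b/(2b+\gamma)$, which stays away from $0$ and $1$, and $Z=|f|^{4/(N-2)}$.

\begin{proposition}\label{Papriori}
Let $f$ be a normalized profile of a solution with $\mathcal R\ge1-C/N$. Then
\[
\|f\|_*\le C,\qquad[\Phi]+\Bigl|\int tf^2\Bigr|\le\frac CN,\qquad T,M,D,\bar\sigma=1+O(1/N).
\]
\end{proposition}
\begin{proof}
\emph{Step 1. We show that $\bar\sigma^2\ge(1-o(1))D$.} With $v=|u(x)u(y)|$,
\[
|x-y|^{-\gamma}v^p=(|x-y|^{-4}v^2)^{\gamma/4}(v^2)^{b/2}(v^{2^*})^{\tau/4}.
\]
Let $\mathbb D$ be the integral of this function over $\R^{2N}$. H\"older's inequality, \eqref{HLS} with $\beta=4$ and \eqref{Sob} give $\mathcal R\le k_4^{\gamma/4}/k_\gamma=1+o(1)$. So H\"older's inequality is asymptotically an equality. Let $P_1$ and $P_2$ be the probability densities proportional to $|x-y|^{-4}v^2$ and $v^2$. We obtain two facts:
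\begin{enumerate}
\item[(i)] $\iint P_1^{1-\theta}P_2^\theta\to1$;
\item[(ii)] a set of $P_2$-measure $o(1)$ contributes $o(\mathbb D)$ to $\mathbb D$.
\end{enumerate}
By (i) and \eqref{Young}, there is $R=R_N$ such that $|x-y|/R\to1$ in $P_2$-probability.

Write $P_2=\rho\otimes\rho$. Some ball of radius $2R$ has $\rho$-measure $1-o(1)$. Let $\rho'$ be the normalized restriction of $\rho$ to it, and let $x_0$ be the barycentre of $\rho'$. Then
\[
\int|x-y|^2d\rho'(y)=|x-x_0|^2+\frac12\iint|y-y'|^2d\rho'd\rho',
\]
and $|x-y|^2/R^2\to1$ in $L^1(\rho'\otimes\rho')$. Hence $|x-x_0|^2=(\frac12+o(1))R^2$ on a set $S$ with $\rho(S)\to1$. By (ii),
\[
\mathbb D\le(1+o(1))R^{-\gamma}\Bigl(\int_S|u|^p\Bigr)^2\le(1+o(1))2^{-\gamma/2}\mathcal G(x_0,R/\sqrt2)^2 .
\]
The claim follows, since $\bar\sigma^2/D=k_\gamma(\max\mathcal G)^2/\mathbb D$.

\emph{Step 2. We show that $e:=\|f\|_*^2/N\to0$.} By H\"older's inequality and \eqref{Sob}, $\bar\sigma^2\le(\int X^\theta f^2)^{2-\tau/2}T^{a-\gamma/2}$. Applying \eqref{Young} to $X/M$ yields
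\begin{equation}\label{H}
\log\frac{T^aM^b}{\bar\sigma^2}\ge\frac\gamma2\log T+c\int\bigl(\sqrt{X/M}-1\bigr)^2f^2 .
\end{equation}
The left side tends to zero by Step 1. Thus $T\to1$, and $\int t^2f^2\to0$ by \eqref{mom}. Both $X$ and $X/M$ then tend to one in $f^2$-probability, so $M\to1$. Since $(\sqrt X-1)^2=t^2X$, \eqref{H} gives $\int t^2Xf^2\to0$.

\emph{Step 3.} We have $\int Zf^2\le T^{N/(N-2)}\le1+Ce$ and $(1-Z)_+f^2\le C/N$. Hence $\int|Z-1|f^2\le Ce$. Moreover,
\[
|\sigma-f^2|\le(|X-1|+|Z-1|)f^2,\qquad|t||X-1|+|X-1+2t|\le Ct^2X .
\]
So $\int t\sigma=0$ implies $\int tf^2=O(e)$ and $M=1+O(e)$. Lemma~\ref{Lnonloc} gives $[\Phi]^2=\int\Phi\sigma\le Ce[\Phi]$.

The left side of \eqref{H} is therefore at most $C/N+Ce^2$, and the right side is at least $ce-C/N-Ce^2$. Since $e\to0$, we get $e\le C/N$. All the assertions follow.
\end{proof}

By Proposition~\ref{Papriori},
\[
\theta_1:=\frac{bT}{aM}=\frac bd+\frac{4\ell_1}N,\qquad
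\theta_2:=\frac{pT\bar\sigma}{aD}=\frac2d+\frac{4\ell_2}N
\]
with bounded $\ell_1,\ell_2$. Put $\lambda=\ell_2-\ell_1$. Then \eqref{EL} becomes
\begin{equation}\label{main}
Af+(U-q-\lambda)f=Vf,
\end{equation}
where
\begin{gather*}
U=\frac N{2d}\Bigl(1+\frac b2(X-1)-X^{b/2}\Bigr),\qquad
q=\frac{N\theta_2}4X^{b/2}(|f|^{p-2}-1),\\
V=\ell_2(X^{b/2}-1)-\ell_1(X-1)+\frac{N\theta_2}{4\bar\sigma}\Phi X^{b/2}|f|^{p-2}.
\end{gather*}
By \eqref{Young}, Taylor's formula, \eqref{mom} and Lemma~\ref{Lnonloc},
\begin{equation}\label{UV}
U\ge cz^2X,\qquad\Bigl|U-\frac b4z^2\Bigr|\le\frac{C|z|^3X}{\sqrt N},\qquad
\int|V|\phi^2\le\frac C{\sqrt N}\|\phi\|_*^2 .
\end{equation}

\begin{lemma}\label{Lmoser}
Under the hypothesis of Proposition~\ref{Papriori}, $f$ is moment bounded and
\begin{equation}\label{approx}
Af+\frac b4z^2f-\kappa f\log f^2-\lambda f\to0\quad\text{in every }L^r,\ r<\infty .
\end{equation}
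\end{lemma}
\begin{proof}
From $X^{b/2}Z^{\tau/4}\le\frac\tau4Z+(1-\frac\tau4)X^\theta$ and \eqref{Young},
\[
U-q\ge cz^2X-\frac{N\kappa}2(Z-1)-C(1+X+Z).
\]
Fix $\varrho>1$ with $2\kappa\varrho\le1-c$. Suppose that $\int|f|^{2^*r}\le C$ for some $r\ge1$, as is the case for $r=1$. Put $r'=\varrho r$ and $w=|f|^{r'}$. By \eqref{F},
\[
\frac{N\kappa}2\int(Z-1)_+w^2\le\frac{2\kappa}rE(w)+CT(w).
\]
Test \eqref{main} with $|f|^{2r'-2}f$ and use $(2r'-1)/r'^2\ge1/r'$. This gives
\[
\Bigl(\frac1{r'}-\frac{2\kappa}r\Bigr)E(w)+c\int z^2Xw^2\le C\|w\|^2+o(1)\|w\|_*^2,
\]
so $\|w\|_*\le C\|w\|$. Since $\|f\|=1$, Jensen's inequality and \eqref{Sob} give
\[
\frac{\log\|w\|^2}{r'-1}\le\frac{\Ent(w^2)}{\|w\|^2}\le C .
\]
Thus $\|w\|_*\le C$ and $\int|f|^{2^*r'}\le C$. By iteration $f$ is moment bounded.

Lemma~\ref{Lnonloc} gives $\|N\Phi\|_r\le C_r/N$, so $V\to0$ in every $L^r$. Now \eqref{approx} follows from \eqref{main} by expanding $U$ and $qf$.
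\end{proof}

Suppose that $\phi$ is moment bounded, $\|\phi\|=1$, $E(\phi)\le C$ and $\int t\phi^2=O(1/N)$. Up to errors $o(1/N)$, its quantities $M$ and $\bar\sigma$ are
\[
M=1+\int(-2t+3t^2)\phi^2,\qquad
\bar\sigma=1+\int\Bigl(-bt+\frac{b(b+1)}2t^2+\frac\tau{2N}\log\phi^2\Bigr)\phi^2 .
\]
Consequently,
\begin{equation}\label{expand}
N\log\frac{T^aM^b}{\bar\sigma^2}=4d\Bigl[E(\phi)+\int\Bigl(\frac b4z^2-\kappa\log\phi^2\Bigr)\phi^2\Bigr]+o(1).
\end{equation}

\section{The limit problem}\label{S3}
Let $m$ be the standard Gaussian measure on $\R$ or on $\R^2$, with variables $(s,z)$. Define
\[
\mathcal F(F)=\int\Bigl(|\nabla F|^2+\frac b4z^2F^2-\kappa F^2\log F^2\Bigr)dm .
\]
Let $\omega>1$ solve $\omega^2-2\kappa\omega=1-2\kappa+b$, and set $h(z)=\omega^{1/4}e^{-(\omega-1)z^2/4}$. Then $\int h^2dm=1$ and, for a constant $\lambda_0$,
\[
-h''+zh'+\frac b4z^2h=\kappa h\log h^2+\lambda_0h .
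\]
The ground state substitution gives
\begin{equation}\label{htr}
\mathcal F(hG)=\int\bigl(|\nabla G|^2-\kappa G^2\log G^2+\lambda_0G^2\bigr)h^2dm .
\end{equation}

We use Ehrhard's inequality \cite{Ehrhard,CK}: replacing a function on Gaussian space by the monotone function of one variable with the same distribution does not increase the Dirichlet integral.

\subsection{The one-dimensional profile}
For $G\ge0$ in $H^1(\R,m)$ with $\int G^2dm=\frac12$, write
\[
\mathcal F_1(G)=2\int(G'^2-\kappa G^2\log G^2)\,dm .
\]

\begin{lemma}\label{Lg}
There is an odd function $g\in C^2(\R)$ with $\int g^2dm=1$ and $g'>0$ such that
\begin{equation}\label{geq}
-g''+sg'=\kappa g\log g^2+\lambda_1g,\qquad\lambda_1=\mathcal F_1(g_+).
\end{equation}
It is log-concave on $(0,\infty)$, and $g,g'$ grow at most exponentially. If $G$ vanishes on $(-\infty,s_0]$, then
\begin{equation}\label{shift}
\mathcal F_1(G)\ge\lambda_1+\frac{1-2\kappa}2\,\bar s\,s_0,\qquad\bar s=2\int_0^\infty sg^2dm>0 .
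\end{equation}
For $s_0=0$, equality holds only if $G=g_+$.
\end{lemma}
\begin{proof}
Minimize $\mathcal F_1$ among functions vanishing on $(-\infty,0]$. In terms of $Ge^{-s^2/4}$ and Lebesgue measure, the functional contains the confining potential $(1-2\kappa)s^2/4$, so a minimizer exists. By Ehrhard's inequality we may take it nondecreasing. Its odd extension $g$ solves \eqref{geq}. V\'azquez's maximum principle \cite{Vazquez} gives $g>0$ on $(0,\infty)$ and $g'(0)>0$. Since $g'\ge0$ solves a linear equation, $g'>0$.

On $(0,\infty)$ the function $v=g'/g$ satisfies
\[
(e^{-s^2/2}g^2v')'=(1-2\kappa)e^{-s^2/2}g^2v>0 .
\]
If $v'\ge0$ at some point, then $e^{-s^2/2}g^2v'\ge c$ near infinity. This is impossible, because $g^2v'\le gg''\in L^1(m)$ by \eqref{geq}. So $v'<0$, which also gives the growth bounds.

The probability measure $\nu=2g^2m$ on $(0,\infty)$ is thus at least as log-concave as $m$. For $\int\eta^2d\nu=1$ put $I=\int\eta'^2d\nu$ and $\epsilon=\int s\eta^2d\nu-\bar s$. The Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{BGL} give
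\[
\epsilon^2\le2\int\eta^2\log\eta^2d\nu\le4I .
\]
Define $\eta$ by $g(s)\eta(s)=G(s+s_0)e^{-s_0s/2-s_0^2/4}$. A direct calculation using \eqref{geq} yields
\begin{align*}
\mathcal F_1(G)&=\lambda_1+I-\kappa\int\eta^2\log\eta^2d\nu+(1-2\kappa)\Bigl(\frac{s_0(\bar s+\epsilon)}2+\frac{s_0^2}4\Bigr)\\
&\ge\lambda_1+(1-2\kappa)\Bigl(\frac{\bar ss_0}2+I-\frac{\epsilon^2}4+\frac{(\epsilon+s_0)^2}4\Bigr).
\end{align*}
This proves \eqref{shift}. Equality with $s_0=0$ forces $I=0$.
\end{proof}

Set $\lambda_*=\lambda_0+\lambda_1=\mathcal F(gh)$, where $gh$ stands for $g(s)h(z)$.

\begin{lemma}\label{Lnodal}
Let $F\in H^1(\R^2,m)$ change sign, with $\int F^2dm=1$. Suppose that
\[
\mathcal F(F_\pm)\le\lambda\int F_\pm^2dm\quad\text{for some }\lambda\le\lambda_* .
\]
If $\kappa=0$, suppose also that $(\lambda-\lambda_0)\int Fh\,dm=0$. Then $\lambda=\lambda_*$, and $F/h$ is a function of $s$ with the same distribution as $g$.
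\end{lemma}
\begin{proof}
Under $h^2m$ the variables $s$ and $z'=\sqrt\omega z$ are standard Gaussian, and $|\partial_z\cdot|^2=\omega|\partial_{z'}\cdot|^2$. Let $G$ be the nondecreasing rearrangement of $F/h$, and choose $s_0$ with $G(s_0)=0$. Put $n_\pm=\int F_\pm^2dm$ and $G^\pm(s)=G_\pm(\pm s)/\sqrt{2n_\pm}$. By \eqref{htr} and Ehrhard's inequality,
\[
\mathcal F_1(G^\pm)-\kappa\log(2n_\pm)+\frac{\omega-1}{n_\pm}\int|\partial_{z'}(F_\pm/h)|^2h^2dm\le\lambda-\lambda_0\le\lambda_1 .
\]
Then \eqref{shift} gives $\kappa\log(2n_\pm)\ge\pm\frac{1-2\kappa}2\bar ss_0$. Since $4n_+n_-\le1$, it follows that $s_0=0$, and that $n_\pm=\frac12$ if $\kappa>0$.

All the inequalities are therefore equalities. Hence $\lambda=\lambda_*$, $G^\pm=g_+$, and $F/h$ does not depend on $z$. If $\kappa=0$, then $\lambda_1=1$, so $\int Fh\,dm=0$. This again gives $n_+=n_-$.
\end{proof}

\subsection{The linearized operator}
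On $L^2(\R^2,m)$ consider
\[
L=-\Delta+(s,z)\cdot\nabla+\frac b4z^2-Q_\infty-\lambda_*,\qquad Q_\infty=\kappa\bigl(2+\log(gh)^2\bigr).
\]
Its form domain is $H^1(\R^2,m)$, and its resolvent is compact.

\begin{lemma}\label{Lspec}
The operator $L$ has the simple eigenvalues $-1$ and $-2\kappa$, with eigenfunctions $g'h$ and $gh$. All its other eigenvalues are positive.
\end{lemma}
\begin{proof}
The variables separate. The operator in $z$ has ground state $h$ and spectrum $\{0,\omega,2\omega,\dots\}$. The operator in $s$ is
\[
L_1=-\partial_s^2+s\partial_s-\kappa(2+\log g^2)-\lambda_1 .
\]
From \eqref{geq},
\[
L_1g'=-g',\qquad L_1g=-2\kappa g,\qquad L_1\chi=(1-2\kappa)\chi,\quad\chi=sg-\frac{g'}{1-\kappa}.
\]
These functions have zero, one and two zeros, the last because $g'/g$ decreases on $(0,\infty)$. By Sturm's theorem they are the first three eigenfunctions. It remains to recall that $\omega>1$ and $2\kappa<1$.
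\end{proof}

\subsection{From the plane to the sphere}
The law of $(s,z)$ on $\Sp^N$ has a density that converges locally uniformly to that of $m$, with a uniform Gaussian upper bound. On axial functions, $A$ converges locally to $-\Delta+(s,z)\cdot\nabla$. An axial sequence bounded in $\|\cdot\|_*$ therefore has a subsequence converging weakly in $H^1_{\rm loc}(\R^2)$ to a function in $H^1(\R^2,m)$. The Dirichlet integral and $\int U\phi^2$ are lower semicontinuous along it. By \eqref{mom}, no $L^2$ mass is lost, even against the weight $1+|s|$.

Arguing by contradiction, we obtain the following.

\begin{lemma}\label{Ltransfer}
Let $W$ and $\psi_1,\dots,\psi_k$ be continuous on $\R^2$. Assume that $-C(1+|s|)\le W\le C(1+z^2)$ and that the $\psi_i$ grow at most exponentially. If
\[
\int\Bigl(|\nabla\phi|^2+\Bigl(\frac b4z^2+W\Bigr)\phi^2\Bigr)dm+\sum_i\Bigl(\int\phi\psi_i\,dm\Bigr)^2\ge\mu\int\phi^2dm
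\]
on $H^1(\R^2,m)$, then all axial $\phi$ satisfy
\[
E(\phi)+\int(U+W)\phi^2+\sum_i\langle\phi,\psi_i\rangle^2\ge(\mu-o(1))\|\phi\|^2 .
\]
\end{lemma}

For general $\phi$, we expand in orthonormal spherical harmonics in the direction of $\xi''=(\xi_2,\dots,\xi_N)$. The coefficients $\phi_{j,i}$, where $j$ is the degree, are axial. Since $|\xi''|\le1$ and $j(j+N-3)\ge j(N-2)$ for $j\ge1$,
\begin{equation}\label{harm}
E(\phi)\ge\sum_{j,i}\bigl(E(\phi_{j,i})+j\|\phi_{j,i}\|^2\bigr).
\end{equation}
The harmonics of degree one are $\sqrt{N-1}\,\xi_i/|\xi''|$. Hence, for $\psi$ as in Lemma~\ref{Ltransfer} and uniformly in $2\le i\le N$,
\begin{equation}\label{deg1}
\langle\phi,s_i\psi\rangle=\langle\phi_{1,i},\psi\rangle+o(1)\|\phi_{1,i}\| .
\end{equation}

\section{The asymptotic profile}\label{S4}
\begin{proposition}\label{Pprofile}
Let $u$ be a sign-changing solution with $\mathcal A(u)\le(1+o(1/N))\codd$, and let $f$ be a normalized profile of $u$. Then $\mathcal R(u)\ge1-C/N$ and $\lambda\to\lambda_*$. After a rotation of $\R^N$,
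\begin{equation}\label{close}
\|f-gh\|\to0,\qquad\langle f,s_i\,g'h\rangle=0\quad(2\le i\le N).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1. The energy bound.} The function $gh/\|gh\|$ on $\Sp^N$ corresponds to an odd function in $H^1(\R^N)$. Apply \eqref{expand} to it, and use $D\ge\bar\sigma^2$ and \eqref{action}. This gives
\[
-N\log\mathcal R(u)\le4d\lambda_*+o(1).
\]
So the results of Section~\ref{S2} apply to $f$. By \eqref{expand} and \eqref{approx}, $-N\log\mathcal R(u)=4d\lambda+o(1)$. We may thus assume that $\lambda\to\lambda_\infty\le\lambda_*$.

\emph{Step 2. The distribution of $f$.} On each sphere $\{t=\text{const}\}$, rearrange $f$ into a nondecreasing function of $\xi_1$. The resulting axial function $f^*$ satisfies $E(f^*_\pm)\le E(f_\pm)$, by the P\'olya--Szeg\H o inequality for cap symmetrization \cite{SW}. The pairs $(f,z)$ and $(f^*,z)$ have the same law.

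Let $F\in H^1(\R^2,m)$ be a limit of $f^*$. Testing \eqref{approx} with $f_\pm$ and using the moment bounds gives
\[
\int F^2dm=1,\qquad\mathcal F(F_\pm)\le\lambda_\infty\int F_\pm^2dm .
\]
If $\kappa=0$, testing with $h$ gives $(\lambda_\infty-\lambda_0)\int Fh\,dm=0$.

We claim that $F$ changes sign. Suppose, say, that $F_-=0$, and put $w=f_-/\|f_-\|$. Test \eqref{main} with $f_-$ and apply Lemma~\ref{Lsmall} to $q_+$. We get
\[
\|w\|_*^2+\int q_-w^2\le C .
\]
By \eqref{Sob}, $w^2$ is uniformly integrable. There are two cases.
\begin{itemize}
\item If $\kappa>0$, then for each $n$ we have $q\le-n$ on $\{f<0\}$ outside a set of measure $o(1)$, because $\|f_-\|\to0$. Hence $\int q_-w^2\to\infty$, a contradiction.
\item If $\kappa=0$, then $\lambda_\infty=\lambda_0$, and \eqref{htr} gives $F=h>0$. The measure of $\{f<0\}$ then tends to zero, contrary to uniform integrability.
\end{itemize}

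By Lemma~\ref{Lnodal}, $\lambda_\infty=\lambda_*$, and the law of $(f,z)$ converges to the law of $(gh,z)$ under $m$.

\emph{Step 3. The function $f/h$ is asymptotically one-dimensional.} Put
\[
H(\phi)=E(\phi)+\int(U-\kappa\log h^2-\lambda_0)\phi^2,\qquad\mu=\min\{1,\omega-1\}.
\]
The corresponding operator on $\R^2$ has the eigenvalues $i+k\omega$, $i,k\ge0$. Its first two eigenfunctions are $h$ and $sh$. Lemma~\ref{Ltransfer}, \eqref{harm} and \eqref{deg1} give
\begin{equation}\label{gap}
H(\phi)\ge(1+\mu-o(1))\|\phi\|^2-2\langle\phi,h\rangle^2-\mu\sum_{i=1}^N\langle\phi,s_ih\rangle^2 .
\end{equation}

Let $\zeta_n$ be smooth and odd, with $0\le\zeta_n'\le1$, $\zeta_n(s)=s$ for $|s|\le n$, and $\zeta_n'=0$ for $|s|\ge n+1$. Define $\psi=\zeta_n\circ g^{-1}$, extended by constants, and $\Psi(y)=\int_0^y\psi'^2$. Set $G=f/h$ and $w=h\psi(G)$.

The function $h$ satisfies \eqref{approx} with $\lambda_0$ in place of $\lambda$. Integration by parts, \eqref{approx}, Step 2 and \eqref{geq} give
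\begin{align*}
H(w)+o(1)&=\frac1{N-2}\int h^2\psi'(G)^2|\nabla G|^2=\int\Psi(G)(hAf-fAh)\\
&\to\int\Psi(g)(\kappa g\log g^2+\lambda_1g)\,dm=\int\zeta_n'^2dm .
\end{align*}
Also $\|w\|^2\to\int\zeta_n^2dm$ and $\langle w,h\rangle\to0$. The functions $s_ih$ are orthogonal, with a common norm that tends to one. With $a_i=\langle w,s_ih\rangle$, \eqref{gap} therefore implies
\[
\limsup_{N\to\infty}\Bigl\|w-\sum_ia_is_ih\Bigr\|^2\le\frac1\mu\int(\zeta_n'^2-\zeta_n^2)\,dm .
\]
The right side tends to zero as $n\to\infty$, while $\int\zeta_n^2dm\to1$. Moreover, $G=g(\psi(G))$ wherever $|\psi(G)|<n$. A diagonal argument gives unit vectors $v\in\R^N$ such that $f-g(\sum v_is_i)h\to0$ in measure. By the moment bounds the convergence holds in $L^2$.

Finally, choose $v$ to minimize this $L^2$ distance, and rotate it to $e_1$. The orthogonality relations in \eqref{close} are the first order conditions for the minimum.
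\end{proof}

\section{Symmetry, uniqueness and nondegeneracy}\label{S5}
\subsection{The equation for a difference}
Let $f$ and $\hat f$ be normalized profiles as in Proposition~\ref{Pprofile}, for the same parameters, both satisfying \eqref{close}. A hat marks quantities associated with $\hat f$. We call $\phi$ a \emph{variation} in either of two cases:
\begin{enumerate}
\item[(a)] $\phi=f-\hat f$;
\item[(b)] $\hat f=f$, $\|\phi\|_*<\infty$, and $\phi$ solves the linearizations of \eqref{EL} and \eqref{gauge} at $f$.
\end{enumerate}
With $f_\vartheta=\vartheta f+(1-\vartheta)\hat f$, put
\[
Q=\frac{N\theta_2}4X^{b/2}\int_0^1\bigl((p-1)|f_\vartheta|^{p-2}-1\bigr)d\vartheta .
\]
Then $Q\to Q_\infty$ in measure. Also $Q_+$ satisfies the growth hypothesis of Lemma~\ref{Lsmall}, with $\Theta=3(1+|f|+|\hat f|)$.

\begin{lemma}\label{Ldiff}
Every variation satisfies $\langle\hat f,\phi\rangle=o(1)\|\phi\|$ and
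\begin{equation}\label{diff}
A\phi+(U-Q-\lambda)\phi=\mu\hat f+\rho,
\end{equation}
where $\mu\in\R$, $|\mu|\le C\|\phi\|_*$, and $|\langle\rho,\psi\rangle|\le o(1)\|\phi\|_*\|\psi\|_*$ for all $\psi$. Moreover,
\begin{equation}\label{test}
E(\phi)+\int(U-Q-\lambda_*)\phi^2=o(1)\|\phi\|_*^2,\qquad\|\phi\|_*\le C\|\phi\| .
\end{equation}
\end{lemma}
\begin{proof}
We treat (a). Case (b) is the same, with derivatives in place of differences. First, $\langle\hat f,\phi\rangle=-\frac12\|\phi\|^2$ and $\|\phi\|\to0$.

Let $w=|f|+|\hat f|$. Since $|\sigma-\hat\sigma|\le pX^{b/2}w^{p-1}|\phi|$, Lemma~\ref{Lnonloc} and duality give
\[
[\Phi-\hat\Phi]\le\frac CN\|\phi\|_* .
\]
By Taylor's formula, there are moment bounded $\Xi_1,\Xi_2$ with
\begin{align*}
\sigma-\hat\sigma&=(1-bt)(f^2-\hat f^2)+N^{-1}\Xi_1\phi,\\
X(f^2-\hat f^2)&=(1-2t)(f^2-\hat f^2)+N^{-1}\Xi_2\phi .
\end{align*}
Both profiles satisfy \eqref{gauge}. Multiplying the first identity by $t$ and integrating gives $\int t(f^2-\hat f^2)=O(\|\phi\|/N)$. It follows that $\bar\sigma$, $M$, $T$ and $D$ differ from their counterparts by $O(\|\phi\|_*/N)$. Hence $|\ell_i-\hat\ell_i|\le C\|\phi\|_*$.

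Subtracting the two equations \eqref{main} gives \eqref{diff}, with $\mu=\lambda-\hat\lambda$ and
\[
\rho=Vf-\hat V\hat f+(\ell_2-\hat\ell_2)X^{b/2}(|\hat f|^{p-2}-1)\hat f .
\]
The last term is $O(\|\phi\|_*/N)$ in $L^2$. By \eqref{mom}, the terms of $Vf-\hat V\hat f$ that involve $X-1$ or $X^{b/2}-1$ contribute $O(N^{-1/2})\|\phi\|_*\|\psi\|_*$. By Lemma~\ref{Lnonloc}, the terms that involve $\Phi$ or $\hat\Phi$ contribute at most
\[
C\bigl(([\Phi]+[\hat\Phi])\|\phi\|_*+[\Phi-\hat\Phi]\bigr)\|\psi\|_*\le\frac CN\|\phi\|_*\|\psi\|_* .
\]

Testing \eqref{diff} with $\phi$ gives the first part of \eqref{test}. The second follows from \eqref{UV} and Lemma~\ref{Lsmall}, applied to $Q_+$.
\end{proof}

\begin{lemma}\label{Lnonaxial}
For large $N$, a variation vanishes if its average over $O(N-1)$, acting on $\xi''$, is zero and $\langle\phi,s_ig'h\rangle=0$ for $2\le i\le N$.
\end{lemma}
\begin{proof}
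Let $Q_n=\max\{Q_\infty,-n\}$, and let $L_n$ be $L$ with $Q_n$ in place of $Q_\infty$. The forms of $L_n$ increase to that of $L$, and the resolvents are compact. By Lemma~\ref{Lspec} we can fix $n$ and $C$ such that
\[
L_n\ge-\frac32,\qquad L_n+C\,|g'h\rangle\langle g'h|\ge-\frac12-\kappa .
\]
Only degrees $j\ge1$ occur in $\phi$. Use the second inequality for $j=1$ and the first for $j\ge2$. Lemma~\ref{Ltransfer}, \eqref{harm} and \eqref{deg1} give
\[
E(\phi)+\int(U-Q_n-\lambda_*)\phi^2\ge\Bigl(\frac12-\kappa-o(1)\Bigr)\|\phi\|^2 .
\]
On the other hand, $(Q-Q_n)_+\to0$ in measure and Lemma~\ref{Lsmall} applies to it. By \eqref{test}, the left side is at most $o(1)\|\phi\|^2$. Hence $\phi=0$.
\end{proof}

For $R\in O(N-1)$, the function $\hat f=f\circ R$ is a normalized profile satisfying \eqref{close}. Lemma~\ref{Lnonaxial} applies to $f-\hat f$, for any sequence of such $R$. Therefore \emph{$f$ is axial for large $N$}, and the same holds for every $\hat f$.

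\begin{lemma}\label{Laxial}
For large $N$, every axial variation vanishes.
\end{lemma}
\begin{proof}
The profiles $f$ and $\hat f$ are now functions of two variables. By \eqref{approx} and interior $W^{2,r}$ estimates, they converge to $gh$ in $C^1_{\rm loc}(\R^2)$. Since $\partial_s(gh)>0$, the functions $\log|f_\vartheta|$ are bounded in every $L^r_{\rm loc}$, uniformly in $\vartheta$. Hence $Q\to Q_\infty$ in every $L^r_{\rm loc}(\R^2)$.

Suppose that $\phi\ne0$ along a subsequence. By \eqref{test}, $\phi/\|\phi\|_*$ has a nonzero limit $\phi_\infty\in H^1(\R^2,m)$. Passing to the limit in Lemma~\ref{Ldiff} gives, for some $\mu_\infty\in\R$,
\[
L\phi_\infty=\mu_\infty gh,\qquad\int\phi_\infty gh\,dm=0 .
\]
Pairing with the eigenfunction $gh$ shows that $\mu_\infty=0$. By Lemma~\ref{Lspec}, $\ker L\subset\operatorname{span}\{gh\}$. Thus $\phi_\infty=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{T1} and~\ref{T2}}
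If either theorem failed for some $\delta$, there would be counterexamples along a sequence with $N\to\infty$ and $\mathcal A\le(1+o(1/N))\codd$. For Theorem~\ref{T1} this uses $\cnod\le\codd$. For Theorem~\ref{T2}, existence is provided by the odd minimizer of \cite{GV}, so a counterexample consists of two solutions.

Let $f$ be a normalized profile as in Proposition~\ref{Pprofile}. We have seen that it is axial for large $N$. The function $\hat f(s,z)=-f(-s,z)$ is also a normalized profile satisfying \eqref{close}. By Lemma~\ref{Laxial}, $f=\hat f$. Thus the solution is odd in $x_1$ and radial in $x'$ after a Euclidean motion. In particular $\cnod\ge\codd$.

By the same lemma, two solutions have the same normalized profile after rotations. They therefore differ by a Euclidean motion, a dilation and a positive factor. The ratio $a:b:p$ of their three integrals forces the dilation and the factor to be trivial. So there are no counterexamples for large $N$.\qed

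\subsection{Proof of Theorem~\ref{T3}}
We again argue along a sequence. Let $v\in\ker L_u$, and write $\mathcal N=(I_\alpha*|u|^p)|u|^{p-2}u$. Homogeneity and scaling give
\begin{equation}\label{scal}
L_uu=-2(p-1)\mathcal N,\qquad L_u\Bigl(x\cdot\nabla u+\frac{\alpha+2}{2(p-1)}u\Bigr)=-2u .
\end{equation}
Thus $v$ is orthogonal to $u$ and $\mathcal N$, and the derivatives of $T,M,D$ in the direction $v$ vanish. Transferred to the sphere, $v$ therefore solves the linearization of \eqref{EL}. So do $u$, $x\cdot\nabla u$ and the generators of the Euclidean motions.

By \eqref{G}, the Hessian of $\mathcal G$ at $\zeta=0$ is a positive multiple of
\[
-\bar\sigma\,\mathrm{Id}+\Bigl(1+\frac\gamma2\Bigr)\int\xi\otimes\xi\,\sigma .
\]
This matrix is invertible, since the last integral has operator norm $O(1/N)$. We can therefore add to $v$ a combination of $u$, $x\cdot\nabla u$ and the $\partial_ju$ so that the linearization of \eqref{gauge} holds. The result is a variation $\phi$ of type (b).

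The rotations give the variations $s_j\partial_sf$, $2\le j\le N$, and
\[
\langle s_j\partial_sf,s_ig'h\rangle=\delta_{ij}\Bigl(\int g'^2dm+o(1)\Bigr).
\]
Subtracting a combination of them, we arrange that $\langle\phi,s_ig'h\rangle=0$ for $2\le i\le N$. Since $f$ is axial, the $O(N-1)$-average $\bar\phi$ and the remainder $\phi-\bar\phi$ are both variations. They vanish by Lemmas~\ref{Laxial} and~\ref{Lnonaxial}.

Hence $v$ is a combination of $u$, $x\cdot\nabla u$ and the generators listed in the theorem. These generators lie in $\ker L_u$, and they are linearly independent because $u$ is not radial about any point and decays at infinity. The functions $u$ and $\mathcal N$ are also linearly independent, so by \eqref{scal} the coefficients of $u$ and $x\cdot\nabla u$ are zero.\qed

\end{document}
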